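\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pb}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Cycle saturation in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sat(G,F)$ be the least size of a maximal $F$-free subgraph of $G$. For cycles of length at least $4$, the saturation number of $G(n,p)$ has been studied for constant $p$. We consider all $p\ge 1/n$. For every odd cycle we find it up to a polylogarithmic factor for all $p$, and we prove that whp
$$\sat(G(n,p),C_{2k+1})=(1+o(1))\frac1p\left(n\ln\frac{(np)^2}{n^{1/k}}\right)^{1/k}$$
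when $np$ lies between $n^{1/(2k)}$ and $n^{1/k}$ and is not within a polylogarithmic factor of either end. Even cycles behave differently. Up to a polylogarithmic factor, $\sat(G(n,p),C_4)$ equals $\min\{n^2p,n^{4/3},n/p\}$. Every even cycle $C_m$ has a similar plateau, on which all maximal $C_m$-free subgraphs have $n^{1+1/(m-1)+o(1)}$ edges. For even $m\ge6$ the exponent remains open in one short interval of densities. For every $m$ we locate the density at which the saturation number becomes $n^{1+o(1)}$.
\end{abstract}

\section{Introduction}

Let $F$ and $G$ be graphs. A spanning subgraph of $G$ is \emph{$F$-saturated in $G$} if it has no copy of $F$ and acquires one when any further edge of $G$ is added. The least number of edges in such a subgraph is the \emph{saturation number} $\sat(G,F)$. Its study goes back to Zykov \cite{Zyk} and to Erd\H{o}s, Hajnal and Moon \cite{EHM}, who proved that
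$$\sat(K_n,K_m)=(m-2)n-\binom{m-1}{2}.$$
K\'aszonyi and Tuza \cite{KT} showed that $\sat(K_n,F)=O(n)$ for every $F$. For cycles, Ollmann \cite{Oll} found $\sat(K_n,C_4)=\lfloor(3n-5)/2\rfloor$, and F\"uredi and Kim \cite{FK} proved that $\sat(K_n,C_m)=n+\Theta(n/m)$ when $n$ is large in terms of $m$.

As usual, $G(n,p)$ is the graph on $[n]=\{1,\dots,n\}$ whose edges appear independently with probability $p$, and \emph{whp} means with probability tending to $1$. Kor\'andi and Sudakov \cite{KS} were the first to take $G(n,p)$ as the host. For constant $p\in(0,1)$ and $m\ge3$ they obtained $\sat(G(n,p),K_m)=(1+o(1))n\log_{1/(1-p)}n$ whp. Demidovich, Skorkin and Zhukovskii \cite{DSZ} treated cycles. They proved that, for constant $p$, whp
\begin{equation}\label{dense}
\sat(G(n,p),C_4)=\Theta(n),\qquad \sat(G(n,p),C_m)=n+\Theta\left(\frac n{\ln n}\right)\quad(m\ge5).
\end{equation}
Bounds for general and for bipartite $F$, again with constant $p$, were given by Diskin, Hoshen and Zhukovskii \cite{DHZ} and by Miralaei, Mohammadian, Tayfeh-Rezaie and Zhukovskii \cite{MMTZ}.

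Kor\'andi and Sudakov also raised the problem of non-constant $p$. For the triangle they sketched a proof that whp
\begin{equation}\label{triangle}
\sat(G(n,p),C_3)=(1+o(1))\frac np\ln(np^2),\qquad n^{-1/2}\ll p\ll1.
\end{equation}
We know of no such result for a longer cycle. Note that the saturation number is not monotone in $p$. If $(np)^{m-1}=o(n)$, then almost no edge lies in a $C_m$, and almost all edges must be kept. Thus $\sat(G(n,p),C_m)$ first grows to at least $n^{1+1/(m-1)-o(1)}$ and then has to come back to the linear value \eqref{dense}. This paper describes how that happens.

We write $f\lesssim g$ if $f\le(\ln n)^Cg$ for large $n$, where $C$ depends only on the length of the cycle. We write $f\approx g$ if $f\lesssim g\lesssim f$. Throughout, $1/n\le p=p(n)\le1$. Our first result concerns odd cycles.

\begin{theorem}\label{odd}
Let $k\ge1$. Whp
\begin{equation}\label{oddorder}
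\sat(G(n,p),C_{2k+1})\approx\min\left\{n^2p,\ n+\frac{n^{1/k}}p\right\}.
\end{equation}
If $n^{1/(2k)}(\ln n)^{\omega}\le np\le n^{1/k}(\ln n)^{-\omega}$ for some $\omega=\omega(n)\to\infty$, then whp
\begin{equation}\label{oddsharp}
\sat(G(n,p),C_{2k+1})=(1+o(1))\frac1p\left(n\ln\frac{(np)^2}{n^{1/k}}\right)^{1/k}.
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} A spanning subgraph $H$ of $G$ is a \emph{$t$-spanner} if the ends of every edge of $G$ are at distance at most $t$ in $H$. A $C_m$-saturated subgraph is an $(m-1)$-spanner, and the lower bounds in Theorem \ref{odd} use nothing else. So the theorem also gives the minimum size of a $2k$-spanner of $G(n,p)$.

\medskip
For $k=1$, \eqref{oddsharp} is the formula \eqref{triangle}. The upper bound uses the bipartite construction of \cite{KS}, and the main work is in the lower bound. It starts from the observation, made in \cite{KS} for $k=1$, that a ball of radius $2k-1$ in $H$ must dominate most of the host graph. For $k\ge2$ this alone loses a constant factor. We therefore count sharply the walks that end in a small set of hubs, and we show separately that the other vertices cannot reach the pairs that the hubs miss.

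Our second result is an upper bound for even cycles.

\begin{theorem}\label{evenup}
Let $k\ge1$. Whp
\begin{equation}\label{evenbound}
\sat(G(n,p),C_{2k+2})\lesssim\min\left\{n^2p,\ n^{1+\frac1{2k+1}},\ n+\frac{n^2}{(np)^k}\right\}.
\end{equation}
\end{theorem}

The middle term follows from the bound of Morris and Saxton \cite{MS} on the \emph{largest} $C_{2k+2}$-free subgraph of $G(n,p)$, which extends work of Kohayakawa, Kreuter and Steger \cite{KKS}. For the last term we find a subgraph all of whose $C_{2k+2}$-free extensions are sparse. Our third result gives lower bounds.

\begin{theorem}\label{evenlow}
Whp
\begin{equation}\label{c4}
\sat(G(n,p),C_4)\approx\min\left\{n^2p,\ n^{4/3},\ \frac np\right\}.
\end{equation}
For every $k\ge2$ there is a constant $C$ such that, if $np\le n^{2/(2k+1)}(\ln n)^{-C}$ or $np\ge n^{1/k}$, then whp $\lesssim$ may be replaced by $\approx$ in \eqref{evenbound}. For all $p$, whp
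\begin{equation}\label{spannerbound}
\sat(G(n,p),C_{2k+2})\gtrsim\min\left\{n^2p,\ n\left(\frac n{(np)^k}\right)^{\frac1{k+1}}\right\}.
\end{equation}
\end{theorem}

Here the absence of the cycle matters. The key step is a spectral Tur\'an theorem: whp every $C_{2\ell}$-free $H\subset G(n,p)$ has squared spectral radius $\lesssim np+e(H)^{1/\ell}$. Like \cite{MS}, we use hypergraph containers, but we have to work in very unbalanced bipartite graphs.

To compare the results, let $np=n^\delta$ with fixed $\delta\in(0,1)$, and let $k=\lfloor(m-1)/2\rfloor$. Whp $\sat(G(n,p),C_m)=n^{\gamma+o(1)}$, where $\gamma$ is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
 & $\delta\le\frac1{m-1}$ & intermediate $\delta$ & $\delta\ge\frac1k$\\ \hline
$m$ odd & $1+\delta$ & $1+\frac1k-\delta$ & $1$\\
$m=4$ & $1+\delta$ & $\min\{\frac43,2-\delta\}$ & (empty)\\
$m\ge6$ even & $1+\delta$ & $1+\frac1{m-1}$ for $\delta<\frac2{m-1}$ & $1$
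\end{tabular}
\end{center}
For even $m$ and $\frac1{m-1}\le\delta<\frac2{m-1}$, the smallest and the largest maximal $C_m$-free subgraphs have the same size up to a polylogarithmic factor. For even $m\ge6$ we do not determine the exponent when $\frac2{2k+1}\le\delta<\frac1k$, an interval of length $\frac1{k(2k+1)}$. There our bounds are $1+\frac{1-k\delta}{k+1}$ and $2-k\delta$. Still, they show that, for every $m$, the saturation number is $n^{1+o(1)}$ if and only if $\delta\ge1/k$.

Section \ref{prelim} contains the tools and our estimates for walks. Theorems \ref{odd}, \ref{evenup} and \ref{evenlow} are proved in Sections \ref{sodd}, \ref{sup} and \ref{slow} respectively.

\section{Preliminaries}\label{prelim}

We use Chernoff's bounds \cite[Section 2.1]{JLR} freely. We also need the following three results.

\begin{theorem}[Janson; {\cite[Theorem 2.18]{JLR}}]\label{janson}
Let $\mathcal F$ be a family of graphs on $[n]$. Put $\mu=\sum_{F\in\mathcal F}p^{e(F)}$ and $\Delta=\sum p^{e(F\cup F')}$, where the last sum is over ordered pairs of members, possibly equal, with a common edge. Then $G(n,p)$ contains no member of $\mathcal F$ with probability at most $\exp(-\mu^2/\Delta)$.
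\end{theorem}

\begin{theorem}[Morris and Saxton \cite{MS}]\label{ms}
If $\ell\ge2$ and $np\le n^{\ell/(2\ell-1)}$, then whp every $C_{2\ell}$-free subgraph of $G(n,p)$ has $O(n^{1+1/(2\ell-1)}\ln^2n)$ edges.
\end{theorem}

\begin{theorem}[Campos and Samotij {\cite[Theorem A]{CS}}]\label{cs}
Let $\mathcal H$ be an $r$-uniform hypergraph on a finite set $V$, and let $0<\tau\le1/(8r^2)$. There is a family of subsets of $V$ (containers), indexed by subsets of $V$ of size at most $8r^2\tau|V|$, such that every independent set of $\mathcal H$ lies in a container. Moreover, for each container $W$ there is a family $\mathcal G$ of subsets of $W$, each of size at least $2$, such that $\sum_{\sigma\in\mathcal G}\tau^{|\sigma|}\le\tau|W|$ and every edge of $\mathcal H$ inside $W$ contains a member of $\mathcal G$.
\end{theorem}

From now on, $G=G(n,p)$, $D=np$, and $m$ is the length of the cycle. If $D\le n^{1/m}$, then the expected number of cycles of length at most $m$ is $O(D^m)=o(nD)$. Hence whp every $(m-1)$-spanner has $(1+o(1))n^2p/2$ edges, in agreement with all three theorems. So we assume that $D\ge n^{1/m}$.

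Let $A_G$ be the adjacency matrix of $G$, $J$ the all-ones matrix, $\one_X$ the indicator vector of $X$, and $\one=\one_{[n]}$. Norms are Euclidean norms of vectors and operator norms of matrices.

\begin{lemma}\label{typical}
Whp the following hold.
\begin{enumerate}
\item[(a)] $G$ is connected and all its degrees are $(1+o(1))D$.
\item[(b)] $\one_X^TA_G\one_Y\lesssim p|X||Y|+|X|+|Y|$ for all $X,Y\subset[n]$.
\item[(c)] The matrix $R=A_G+I-pJ$ satisfies $\|R\|\lesssim\sqrt D$.
\item[(d)] In every $(m-1)$-spanner $H$ of $G$, at most $3e(H)\ln n/p$ pairs of vertices are at distance greater than $m-1$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Part (a) is standard, and (c) follows from the matrix Bernstein inequality \cite{Tro}. For (b), a binomial variable exceeds $z$ with probability at most $e^{-z}$ when $z$ is at least seven times its mean. Take $z=7p|X||Y|+3(|X|+|Y|)\ln n$ and apply the union bound. For (d), there are at most $n^{2j}$ graphs with $j$ edges. If such a graph has more than $3j\ln n/p$ pairs at distance greater than $m-1$, then $G$ avoids all these pairs with probability at most $n^{-3j}$. Sum over $j\ge1$.\done

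We assume these properties below. Let $H$ be a spanning subgraph of $G$, and let $d\ge1$ satisfy $e(H)\le nd$. Put $A=A_H+I$. For nonempty $X,Y\subset[n]$, define
$$e(X,Y)=\one_X^TA\one_Y,\qquad w(X,Y)=\frac{e(X,Y)^2}{|X||Y|}.$$
Then
\begin{equation}\label{basic}
e(X,Y)\le3nd,\qquad e(X,Y)\le2D\min\{|X|,|Y|\},\qquad e(X,Y)\lesssim p|X||Y|+|X|+|Y|.
\end{equation}

Suppose that $H$ is an $(m-1)$-spanner and $d=\max\{1,e(H)/n\}$. Since $H$ is connected, $e(H)\ge nd/2$. The $(u,v)$ entry of $A^t$ is at least $1$ whenever $u$ and $v$ are at distance at most $t$. So Lemma \ref{typical}(d) gives
\begin{equation}\label{cover}
d\ge\frac D{20\ln n}\qquad\text{or}\qquad\one^TA^{m-1}\one\ge\frac{n^2}2 .
\end{equation}
In the first case $e(H)\gtrsim n^2p$.

\begin{lemma}\label{levels}
We have $\|A\|^2\lesssim\max_{X,Y}w(X,Y)$. For $1\le t\le m$ and nonempty $V_0,V_t$, there are nonempty $V_1,\dots,V_{t-1}$ such that
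$$\one_{V_0}^TA^t\one_{V_t}\lesssim\frac{\prod_{i=1}^te(V_{i-1},V_i)}{\prod_{i=1}^{t-1}|V_i|}=\left(|V_0||V_t|\prod_{i=1}^tw(V_{i-1},V_i)\right)^{1/2}.$$
\end{lemma}

\noindent\textbf{Proof.} Let $x$ be a nonnegative unit vector with $x^TAx=\|A\|$. Its coordinates below $n^{-2}$ contribute $o(1)$. Split the other coordinates into $O(\ln n)$ classes on which $x$ varies by a factor of at most $2$. Two classes $X,Y$ contribute at most $4\sqrt{w(X,Y)}$. This proves the first assertion.

For the second, split the support of the integer vector $y=A^{t-1}\one_{V_0}$ in the same way. For one of the classes, call it $V_{t-1}$, we have
$$y^TA\one_{V_t}\lesssim\frac{y^T\one_{V_{t-1}}}{|V_{t-1}|}\,e(V_{t-1},V_t).$$
Now use induction on $t$.\done

\begin{lemma}\label{walks}
Let $2j+1\le m$. Then
\begin{enumerate}
\item[(a)] $\|A\|^2\lesssim dD$;
\item[(b)] $\one^TA^{2j+1}\one\lesssim nd(dD)^j$;
\item[(c)] $\one_X^TA^{2j+1}\one_Y\lesssim(dD)^j/p$ whenever $|X|,|Y|\lesssim1/p$.
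\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.} Let $h(X)=\log_D(n/|X|)$, and let $\psi(X)$ be the distance from $h(X)$ to the nearest even integer. We first show that
\begin{equation}\label{potential}
w(X,Y)\lesssim D^{2-\psi(X)-\psi(Y)}\qquad\text{and}\qquad w(X,Y)\lesssim d^2D^{\psi(X)+\psi(Y)}.
\end{equation}
Let $|X|\le|Y|$. If $|X|\ge1/p$, then $\psi=h$ on both sets, and \eqref{potential} follows from $e(X,Y)\lesssim p|X||Y|$ and $e(X,Y)\le3nd$.

If $|X|<1/p$, then $e(X,Y)\lesssim\min\{|Y|,D|X|\}$. Hence $w(X,Y)\lesssim D^{1-|h(X)-h(Y)-1|}$. The distance to $2\mathbb Z$ is a $1$-Lipschitz function, and its value at $h(Y)+1$ is $1-\psi(Y)$. Therefore
$$|\psi(X)+\psi(Y)-1|\le|h(X)-h(Y)-1|,$$
and \eqref{potential} follows again.

The geometric mean of the two bounds gives $w(X,Y)\lesssim dD$, so (a) follows from Lemma \ref{levels}.

For (b), apply Lemma \ref{levels} with $V_0=V_{2j+1}=[n]$. Use the second bound of \eqref{potential} for odd $i$ and the first for even $i$. The inner values of $\psi$ cancel and $\psi([n])=0$, so $\prod_iw(V_{i-1},V_i)\lesssim d^{2j+2}D^{2j}$.

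For (c), enlarge $X$ and $Y$ if necessary so that both have at least $1/p$ vertices. Then $D^{1-\psi(X)},D^{1-\psi(Y)}\lesssim1$. Use the first bound for odd $i$ and the second for even $i$. The product is $\lesssim d^{2j}D^{2j+2-\psi(X)-\psi(Y)}\lesssim(dD)^{2j}$.\done

\section{Proof of Theorem \ref{odd}}\label{sodd}

Let $m=2k+1$. When proving \eqref{oddsharp}, we fix a small $\eta>0$ and put
$$\lambda=\ln\frac{D^2}{n^{1/k}},\qquad d_*=\frac{(n\lambda)^{1/k}}D.$$
The right-hand side of \eqref{oddsharp} is $(1+o(1))nd_*$. In that range $p\to0$, $\lambda\le2\ln n$ and $D/d_*=e^\lambda\lambda^{-1/k}$. Both $d_*$ and $e^{\eta\lambda}$ grow faster than any power of $\ln n$.

\subsection{Lower bound}

Let $H$ be a $2k$-spanner and $d=\max\{1,e(H)/n\}$. By \eqref{cover} and Lemma \ref{walks}(a), either $e(H)\gtrsim n^2p$, or $n^2\lesssim n\|A\|^{2k}\lesssim n(dD)^k$. In the latter case $nd\gtrsim n^{1/k}/p$. This gives the lower bound in \eqref{oddorder}.

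We turn to \eqref{oddsharp}. Set $d=(1-\eta)d_*$ and suppose that $H$ is a $2k$-spanner with $e(H)\le nd$. Note that
\begin{equation}\label{scale}
d(dD)^{k-1}=(1-\eta)^k\lambda/p .
\end{equation}
By Lemma \ref{walks}(b), there is a fixed power $L\ge\ln n$ of $\ln n$, independent of $H$, such that $\one^TA^{2k-1}\one\le nL/(p\ln n)$. For walks that end in a small set we need the sharp constant.

\begin{claim}\label{sharpwalk}
If $|X|\le dL^2/p$, then $\one^TA^{2k-1}\one_X\le(1+o(1))nd(dD)^{k-1}$.
\end{claim}

Put
$$s=\frac D{L\ln^2n},\qquad M=\frac{2s}{dL\ln n},\qquad q=e^{-(1-\eta/3)\lambda}.$$
Since $M\gtrsim e^\lambda$, we have $\ln^2 n\le1/q\le M=o(s)$. Call a system of sets $S_u,T_u\subset[n]$, indexed by $u\in U\subset[n]$, \emph{admissible} if
\begin{itemize}
\item $\eta s/4\le|U|\le2s$, and $\bigcup S_u$ is disjoint from $\bigcup T_u$;
\item $|S_u|\le(1-\eta/2)\lambda/p$, and $|S_u\cap S_{u'}|\le1/p$ for $u\ne u'$;
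\item $|T_u|\le L/p$, and every vertex lies in at most $M$ of the sets $T_u$.
\end{itemize}

\begin{claim}\label{poisson}
Whp, for every admissible system, at least $n/40$ vertices $v\notin\bigcup(S_u\cup T_u)$ have the following property. Every set of at most $160d$ neighbors of $v$ in $G$ is disjoint from $S_u\cup T_u$ for at least $q|U|/3$ indices $u$.
\end{claim}

We deduce the lower bound from these claims and prove them afterwards. Let $B_u$ be the ball of radius $2k-1$ around $u$ in $H$. Define the set of hubs by
$$X=\{y:\ |B_y|>n/(dL\ln n)\}.$$
Since $\sum_y|B_y|\le nL/(p\ln n)$, we have $|X|\le dL^2/p$. Call $u$ \emph{good} if
\begin{enumerate}
\item[(i)] $|B_u\cap X|\le(1-\eta/2)\lambda/p$;
\item[(ii)] $|B_u|\le L/p$;
\item[(iii)] at most $d\ln^2n/p$ vertices are at distance greater than $2k$ from $u$ in $H$.
\end{enumerate}
By Claim \ref{sharpwalk} and \eqref{scale}, condition (i) fails for at most $(1-\eta/2+o(1))n$ vertices. Conditions (ii) and (iii) fail for $o(n)$ vertices, the latter by Lemma \ref{typical}(d). So at least $\eta n/3$ vertices are good.

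Say that two good vertices $u,u'$ \emph{conflict} if $|B_u\cap B_{u'}|>1/p$. If $u$ conflicted with all vertices of a set $Y$ of size $\lceil1/p\rceil$, then Lemma \ref{walks}(c) and \eqref{scale} would give
$$\frac1{p^2}\le\one_Y^TA^{2k-1}\one_{B_u}\lesssim\frac{(dD)^{k-1}}p\lesssim\frac1{dp^2},$$
which is false. Hence each good vertex has at most $1/p$ conflicts.

Select the good vertices independently with probability $s/n=o(p)$. The expected number of selected conflicting pairs is $o(s)$. For $y\notin X$, the expected number of selected vertices in $B_y$ is at most $M/2$. By the bounds of Markov and Chernoff, some selection has between $0.3\eta s$ and $2s$ vertices, has $o(s)$ conflicting pairs, and meets each $B_y$ with $y\notin X$ in at most $M$ vertices. Delete the conflicting pairs and call the remaining set $U$. Since $y\in B_u$ is equivalent to $u\in B_y$, the system $S_u=B_u\cap X$, $T_u=B_u\setminus X$, $u\in U$, is admissible.

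At most $n/80$ vertices have degree greater than $160d$ in $H$. So, by Claim \ref{poisson}, there are at least $n/80$ vertices $v\notin U$, each of which has no $H$-neighbor in $B_u$ for at least $q|U|/3$ vertices $u\in U$. All these pairs $(u,v)$ are at distance greater than $2k$. By (iii),
$$\frac{qn|U|}{240}\le\frac{|U|d\ln^2n}p\lesssim e^{-\lambda}n|U|.$$
This says that $e^{\eta\lambda/3}\lesssim1$, a contradiction. Thus whp every $2k$-spanner has more than $(1-\eta)nd_*$ edges.

\medskip
\noindent\textbf{Proof of Claim \ref{sharpwalk}.} Put $X_k=X$. For $j=k-1,\dots,1$ we choose a power $K_j$ of $\ln n$ and set $X_j=\{v:(A\one)_v>D/K_j\}$. Then $|X_j|\le3K_jd/p$. Let $P_j$ be the coordinate projection onto $X_j$.

We have $0\le A\le pJ+R$ entrywise, and $\|(I-P_j)A\one\|^2\le3ndD/K_j$. Therefore
$$\|(I-P_j)A^2P_{j+1}\|\le p\,\|(I-P_j)A\one\|\sqrt{|X_{j+1}|}+\|A\|\|R\|\le dD\sqrt{\frac{3p|X_{j+1}|}{dK_j}}+\|A\|\|R\|.$$
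Here $\|A\|\|R\|\lesssim dD/\sqrt d$. So, for any prescribed power $K$ of $\ln n$, we can choose $K_{k-1},\dots,K_1$ in turn to make all these norms at most $dD/K$.

Insert $P_{k-1},\dots,P_1$ one at a time into $\one^TA^{2k-1}P_k\one$ to obtain
\begin{equation}\label{projected}
\one^TAP_1A^2P_2\cdots A^2P_k\one .
\end{equation}
Each insertion changes the value by at most
$$\sqrt{n|X|}\,\|A\|^{2k-3}\,\frac{dD}K\lesssim\frac{nd(dD)^{k-1}}K,$$
where the hidden factor does not depend on $K$. We choose $K$ so that this is $o(nd(dD)^{k-1})$.

In \eqref{projected}, bound each $A^2$ entrywise by $(pJ+R)A$ and expand. We have $\|A\one\|^2\le6ndD$, and hence
$$\|A\one\|\|\one_X\|\lesssim nd,\qquad\|P_j(pJ)AP_{j+1}\|\le p\sqrt{|X_j|}\,\|A\one\|\lesssim dD,\qquad\|RA\|\lesssim\frac{dD}{\sqrt d}.$$
So the terms containing $R$ are $o(nd(dD)^{k-1})$. The remaining term is $p^{k-1}\prod_{j=1}^ke([n],X_j)$. Finally, $e([n],X_j)\le e(H)+e(X_j,X_j)$, and $e(X_j,X_j)\lesssim d^2/p=nd\cdot d/D$ by \eqref{basic}. Thus $e([n],X_j)\le(1+o(1))nd$, and the claim follows.\done

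\noindent\textbf{Proof of Claim \ref{poisson}.} The number of admissible systems is at most $\exp(O(sL\ln n/p))=e^{o(n)}$. Fix one. The set $Z=\bigcup(S_u\cup T_u)$ has $o(n)$ vertices. For $v\notin Z$, the required property depends only on the edges between $v$ and $Z$, so these events are independent. By Chernoff's bound and the union bound, it suffices to show that each has probability at least $1/32$.

Let $\xi_u=(1-p)^{-|S_u|}$ if $v$ has no neighbor in $S_u$, and $\xi_u=0$ otherwise. Then $\xi_u\le1/q\le M$ and $\E\xi_u=1$. For $u\ne u'$ we have $\E\xi_u\xi_{u'}=(1-p)^{-|S_u\cap S_{u'}|}\le3$. Hence $\Phi=\sum_u\xi_u$ satisfies $\E\Phi=|U|$ and $\E\Phi^2\le4|U|^2$. By the Paley--Zygmund inequality, $\Pb(\Phi\ge|U|/2)\ge1/16$.

Let $\Phi_y=\sum_{u:\,y\in T_u}\xi_u$, and let $\Psi=\sum\Phi_y^2$, the sum being over the neighbors $y$ of $v$ in $G$. If $y$ lies in $r_y\ge1$ sets $T_u$, then it lies in no $S_u$, and so the edge $vy$ is independent of $\Phi_y$. Therefore
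$$\E\Psi\le p\sum_yr_y(M+3r_y)\le4ML|U|.$$
With probability at least $1/32$, both $\Phi\ge|U|/2$ and $\Psi\le128ML|U|$.

In that case, let $N$ be any set of at most $160d$ neighbors of $v$. By the Cauchy--Schwarz inequality,
$$\sum_{y\in N}\Phi_y\le\sqrt{160d\,\Psi}=O\left(\sqrt{s|U|/\ln n}\right)=o(|U|).$$
So the sum of $\xi_u$ over those $u$ for which $N\cap T_u=\varnothing$ is at least $|U|/3$. At least $q|U|/3$ of its terms are positive, and for each of them $N\cap S_u=\varnothing$ as well.\done

\subsection{Upper bound}

Let $d\ge\ln^2n$ and suppose that $x=\lceil d/p\rceil\le n/2$. Fix a set $X$ of $x$ vertices, and let $H_0$ consist of all edges of $G$ between $X$ and its complement. This graph is bipartite, so it extends to a $C_{2k+1}$-saturated subgraph $H$ of $G$. Whp at most $(1+o(1))nd$ edges of $G$ meet $X$. The ends of any other edge of $H$ are not joined by a path of length $2k$ in $H_0$.

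Fix $u,v\notin X$. The expected number of such paths between them is
$$\mu=(1+o(1))x^k(n-x)^{k-1}p^{2k}=(1+o(1))(1-x/n)^{k-1}(dD)^k/n.$$
Suppose that two distinct paths share $j\ge1$ edges. Direct the shared edges of the second path towards one of its unshared edges. Their heads are $j$ distinct internal vertices, which also lie on the first path. Each of them would otherwise have $\Omega(x)$ possible values. So these pairs of paths contribute $O(\mu^2(xp)^{-j})$ to $\Delta$, and $\Delta\le\mu+O(\mu^2/d)$. By Theorem \ref{janson}, there is no path with probability at most
\begin{equation}\label{nopath}
\exp\left(-\frac1{1/\mu+O(1/d)}\right).
\end{equation}

To prove \eqref{oddorder}, take $d=\max\{1,n^{1/k}/D\}\ln^2n$. If $x>n/2$, then $n^2p=O(nd)$ and the trivial bound $e(G)$ suffices. Otherwise \eqref{nopath} is $e^{-\Omega(\ln^2n)}$, so whp $e(H)\le(1+o(1))nd$.

To prove \eqref{oddsharp}, take $d=(1+\eta)d_*$. Then $x=o(n)$ and $\mu=(1+o(1))(1+\eta)^k\lambda=o(d)$. So \eqref{nopath} is at most $e^{-(1+\eta/2)\lambda}$. The edge $uv$ is independent of $H_0$. Hence the expected number of edges of $H$ that miss $X$ is at most $nDe^{-(1+\eta/2)\lambda}=o(nd_*)$, and whp $e(H)\le(1+\eta+o(1))nd_*$. Since $\eta$ is arbitrary, Theorem \ref{odd} follows.

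\section{Proof of Theorem \ref{evenup}}\label{sup}

Let $m=2k+2$. The bound $n^2p$ is trivial. If $D\le n^{(k+1)/(2k+1)}$, then the second bound in \eqref{evenbound} follows from Theorem \ref{ms}. For larger $D$ it follows from the third. So it is enough to find a $C_m$-free $H_0\subset G$ such that every $C_m$-free $H$ with $H_0\subset H\subset G$ has $\lesssim n+n^2/D^k$ edges.

We may assume that $G\supset G_1\cup G_2$, where $G_1$ and $G_2$ are independent copies of $G(n,p/2)$. Put $N_0=\lceil6\ln n/p\rceil$. In $G_1$ we will find a $C_m$-free subgraph, the \emph{skeleton}, with a distinguished set $S$ of at least $N_0$ vertices. Whp every vertex outside the skeleton has a $G_2$-neighbor in $S$. We attach it as a \emph{leaf} to one such neighbor, chosen uniformly at random. By symmetry, the chosen neighbors are independent and uniform on $S$. Hence whp each vertex of $S$ gets $\lesssim n/|S|$ leaves. The resulting graph is $H_0$.

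\subsection{$k=1$ or $D\le n^{2/3}$}

If $k=1$, let the skeleton consist of a set $S$ of $N_0$ isolated vertices. Then $H_0$ is a union of $N_0$ stars. In $H$, a leaf has at most one neighbor among the leaves of each star. So $e(H)\le2N_0n\lesssim n/p$.

Now let $k\ge2$ and $D\le n^{2/3}$. Put $b_1=\lfloor D/5\rfloor$ and $s=\lceil N_0/b_1^{k-1}\rceil\lesssim1+n/D^k$. Choose integers $b_2,\dots,b_{k-1}\in[1,b_1]$ that minimize $sb_1\cdots b_{k-1}$ subject to this product being at least $N_0$. Decreasing a factor $b_i\ge2$ by one at most halves the product. So the product is at most $\max\{sb_1,2N_0\}\lesssim D+1/p$.

The skeleton is a forest of $s$ rooted trees of height $k-1$, in which each vertex at depth $i-1$ has $b_i$ children. The set $S$ is its last level. This forest has $o(n)$ vertices. Whp it can be embedded in $G_1$ by breadth-first search, because at each step the current vertex has $n-o(n)$ unexposed pairs going to unused vertices. By Lemma \ref{typical}(b), the vertices of the skeleton span $\lesssim p(D+1/p)^2+D+1/p\lesssim n$ edges of $G$. The roots meet at most $2sD$ edges.

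It remains to count the edges of $H$ between leaves and non-roots. A \emph{branch} is the set of leaves that descend from one child of a root. Each branch $B$ has size $\lesssim n/(sb_1)\lesssim1/p$. Let $Z_B$ be the set of non-roots with an $H$-neighbor in $B$.

Suppose that a non-root $z$ has neighbors in three branches of the same tree. Then two of these neighbors are joined in the tree by a path of length $2k$ that avoids $z$. This gives a $C_m$ in $H$, which is impossible. Hence $\sum_B|Z_B|\le2sn$. By Lemma \ref{typical}(b), the number of edges in question is $\lesssim\sum_B(|Z_B|+|B|)\lesssim sn$, as required.

\subsection{$k\ge2$ and $D>n^{2/3}$}

This construction is a variant of the one in \cite{DSZ}. Fix a vertex $r$. Whp it has at least $D/3$ neighbors in $G_1$. Since $Dp>n^{1/3}$, Chernoff's bound and the union bound show that whp every set of $\lceil D/6\rceil$ vertices induces in $G_1$ a graph of average degree $\Omega(Dp)$. Such a graph contains a path on $2k$ vertices. So we can greedily choose disjoint paths on $2k$ vertices that cover a set $S$ of at least $D/6\ge N_0$ neighbors of $r$.

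The skeleton consists of these paths and all edges from $r$ to $S$. Every block of $H_0$ has at most $2k+1$ vertices, so $H_0$ is $C_m$-free.

A \emph{cluster} is one of the paths together with its leaves. It has $\lesssim1/p$ vertices. Inside its cluster, a vertex of $S$ can reach $r$ by a path of any length from $1$ to $k+1$, and a leaf can do so by a path of any length from $2$ to $k+2$. In particular, the lengths $k$ and $k+1$ are always available. So any two vertices of different clusters are joined in $H_0$ by a path of length $2k+1$, and they are not adjacent in $H$. By Lemma \ref{typical}(b), a cluster $B$ spans $\lesssim|B|$ edges. Thus $e(H)\lesssim n$, and Theorem \ref{evenup} is proved.

\section{Proof of Theorem \ref{evenlow}}\label{slow}

Let $m=2k+2=2\ell$. We use the notation of Section \ref{prelim}.

\begin{lemma}\label{pairs}
Whp, for every $C_{2\ell}$-free $H\subset G$ and all nonempty $X,Y\subset[n]$,
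\begin{equation}\label{spectral}
w(X,Y)\lesssim D+e(X,Y)^{1/\ell}.
\end{equation}
If $\ell=2$, then in addition either $e(X,Y)\lesssim|X|+|Y|$ or
\begin{equation}\label{spectral4}
w(X,Y)\lesssim e(X,Y)^{1/2}+(p\,e(X,Y))^{2/3}.
\end{equation}
\end{lemma}

We first derive the theorem from the lemma. The upper bounds are given by Theorem \ref{evenup}. Let $H$ be $C_m$-saturated in $G$ and $d=\max\{1,e(H)/n\}$. By \eqref{cover}, we may assume that $\one^TA^{2k+1}\one\ge n^2/2$. Lemma \ref{walks}(b) gives $n\lesssim d^{k+1}D^k$, which proves \eqref{spannerbound}. For $D\ge n^{1/k}$, the bound \eqref{evenbound} is tight because $H$ is connected.

Next, $n^2\lesssim n\|A\|^{2k+1}$. By Lemma \ref{levels} and \eqref{spectral},
$$n^{2/(2k+1)}\lesssim\|A\|^2\lesssim D+(nd)^{1/(k+1)}.$$
If $D\le n^{2/(2k+1)}(\ln n)^{-C}$ with $C$ large, then $nd\gtrsim n^{1+1/(2k+1)}$. This finishes the case $k\ge2$.

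Let $k=1$. Apply Lemma \ref{levels} with $t=3$ and $V_0=V_3=[n]$. Writing $e_i=e(V_{i-1},V_i)$ and $w_i=w(V_{i-1},V_i)$, we get
\begin{equation}\label{three}
n^2\lesssim\frac{e_1e_2e_3}{|V_1||V_2|}=n\sqrt{w_1w_2w_3}.
\end{equation}
If all three pairs satisfy \eqref{spectral4}, then $n^{2/3}\lesssim\max_iw_i\lesssim(nd)^{1/2}+(dD)^{2/3}$. Hence $nd\gtrsim\min\{n^{4/3},n/p\}$.

Otherwise $e_i\lesssim|V_{i-1}|+|V_i|$ for some $i$. By \eqref{basic},
$$\frac{e_1e_3(|V_1|+|V_2|)}{|V_1||V_2|}=e_1\frac{e_3}{|V_2|}+e_3\frac{e_1}{|V_1|}\lesssim ndD.$$
If $i=2$, then \eqref{three} gives $n^2\lesssim ndD$. If $i\in\{1,3\}$, then $e_1e_3\lesssim n^2d$. Using $e_2\lesssim p|V_1||V_2|+|V_1|+|V_2|$, we again get $n^2\lesssim pe_1e_3+ndD\lesssim ndD$. In both cases $nd\gtrsim n/p$, and \eqref{c4} follows.

\medskip
It remains to prove Lemma \ref{pairs}. Consider a bipartite graph with parts $X,Y$, where $|X|\ge|Y|$, and with $f$ edges. Put $a=f/|X|$, $b=f/|Y|$ and $w=ab$. Call the graph \emph{almost biregular} if its degrees are at most $a\ln^3n$ in $X$ and at most $b\ln^3n$ in $Y$.

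\begin{lemma}\label{core}
Let $L=(\ln n)^C$ with $C=C(\ell)$ large enough. Whp $G$ has no almost biregular $C_{2\ell}$-free subgraph such that $a\ge L$ and one of the following holds:
$$\mathrm{(I)}\ \ w\ge L(D+f^{1/\ell});\qquad\qquad\mathrm{(II)}\ \ \ell=2\ \text{ and }\ w^2\ge Lf(1+pa).$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{pairs}.} If $e(X,Y)\lesssim|X|+|Y|$, then $w(X,Y)\lesssim D$ by \eqref{basic}, and we are done. So we may assume that $e(X,Y)\ge L(|X|+|Y|)\ln^3n$. A random bipartition of $[n]$ gives disjoint subsets of $X$ and $Y$ with at least $e(X,Y)/8$ edges of $H$ between them. Split each side of this bipartite graph into classes on which its degree varies by a factor of at most $2$. Some two classes $X',Y'$ span $f\ge e(X,Y)/(20\ln^2n)$ edges.

The degrees in $X'$ are at most $2e(X,Y)/|X'|$, and similarly for $Y'$. So the graph between $X'$ and $Y'$ is almost biregular. Its parameters satisfy $a\ge L$, $w\gtrsim w(X,Y)$ and $f\le e(X,Y)$. By Lemma \ref{core}, (I) fails, which gives \eqref{spectral}. If $\ell=2$, then (II) fails too. Since $a\le\sqrt w$, we get $w^2\lesssim f+pf\sqrt w$, which gives \eqref{spectral4}.\done

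\noindent\textbf{Proof of Lemma \ref{core}.} In this proof, the factors hidden by $\lesssim$ do not depend on $C$. Fix $f\ge L$ and disjoint sets $X,Y$ satisfying the numerical conditions of the lemma. Since $|X|,|Y|\le f/L$, there are $e^{o(f)}$ choices of the two sets. Let $\mathcal F$ be the family of almost biregular $C_{2\ell}$-free graphs with parts $X,Y$ and $f$ edges. It suffices to show that $G$ contains a member of $\mathcal F$ with probability at most $e^{-f}$.

We will find $e^{o(f)}$ graphs $\Gamma\subset X\times Y$, each with at most $f/(100p)$ edges, such that every $F\in\mathcal F$ has at least $f/2$ edges in one of them. The probability that $G$ contains $f/2$ edges of a given $\Gamma$ is at most $(e/50)^{f/2}$, so this is enough.

Start with $\Gamma=X\times Y$, and repeat the following step while $N=|\Gamma|>f/(100p)$. Delete the edges of $\Gamma$ at those vertices of $X$ whose degree exceeds $(N/|X|)\ln^5n$, and at those vertices of $Y$ whose degree exceeds $(N/|Y|)\ln^5n$. Call the remaining graph $\Gamma_0$. The vertices in question form at most a $\ln^{-5}n$ fraction of each part, so they meet at most $2f/\ln^2n$ edges of any $F\in\mathcal F$. Put
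$$q=f/N<100p,\qquad\tau=q/\ln^4n.$$
Apply Theorem \ref{cs} to the $2\ell$-uniform hypergraph whose vertices are the edges of $\Gamma_0$ and whose edges are the copies of $C_{2\ell}$. We obtain $\exp(O(f/\ln^3n))$ containers, and each $F\cap\Gamma_0$ lies in one of them. We continue with each container in place of $\Gamma$.

We show below that every container has at most $N/2$ edges. Then the process stops after $O(\ln n)$ steps, it produces $e^{o(f)}$ graphs, and each $F$ loses only $o(f)$ edges on the way.

\begin{claim}\label{spread}
If $W\subset\Gamma_0$ and $|W|>N/2$, then there is a random copy $\mathbf C$ of $C_{2\ell}$ in $W$ such that
$$\Pb(\sigma\subset\mathbf C)\lesssim\frac{q^{|\sigma|}}{Lf}\qquad\text{for every set $\sigma$ of at least two edges.}$$
\end{claim}

Suppose that a container $W$ has more than $N/2$ edges, and let $\mathcal G$ be given by Theorem \ref{cs}. The cycle $\mathbf C$ always contains a member of $\mathcal G$, which has at most $2\ell$ edges. Hence
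$$1\le\sum_{\sigma\in\mathcal G,\ |\sigma|\le2\ell}\Pb(\sigma\subset\mathbf C)\lesssim\frac1{Lf}\sum_{\sigma\in\mathcal G}\tau^{|\sigma|}\le\frac{\tau N}{Lf}\le\frac1L.$$
For large $C$ this is a contradiction.\done

\noindent\textbf{Proof of Claim \ref{spread}.} Let $P$ be $q$ times the adjacency matrix of $W$. Its row sums are $\lesssim a$ on $X$ and $\lesssim b$ on $Y$, and $f/2\le\one_X^TP\one_Y\le f$.

\medskip
\emph{Case} (I). We count closed walks by traces and then discard the degenerate ones, in the spirit of Janzer \cite{Jan}. The bounds above give $w/4\le\|P\|^2\lesssim w$. Every column of $P$ has squared norm $\lesssim pb$. So, for $2\le g\le2\ell$ and all $x,y$,
\begin{equation}\label{entries}
P^g(x,y)\lesssim pb\,w^{g/2-1}=\frac pa\,w^{g/2}.
\end{equation}
This also holds for $g=1$, because $a\le\sqrt w$. Moreover, (I) gives
\begin{equation}\label{slack}
\frac p{aw}=\frac{p|X|}{fw}\le\frac D{fw}\le\frac1{Lf}.
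\end{equation}

Give each closed walk of length $2\ell$ in $W$ the weight $q^{2\ell}$. The total weight is $\mathrm{tr}\,P^{2\ell}\ge(w/4)^\ell$. A walk that repeats a vertex splits into closed walks of even lengths $g\ge2$ and $2\ell-g\ge2$. We have $\mathrm{tr}\,P^g\le\|P\|^{g-2}\,\mathrm{tr}\,P^2\lesssim pfw^{g/2-1}$. By \eqref{entries} and \eqref{slack}, the weight of all such walks is
$$\lesssim\max_g\ \mathrm{tr}\,P^g\cdot\max_xP^{2\ell-g}(x,x)\lesssim pf\cdot\frac p{aw}\cdot w^\ell\le\frac{w^\ell}L.$$
So the walks that form cycles have total weight $\Omega(w^\ell)$. Let $\mathbf C$ be a uniformly random one of them.

Let $\sigma$ consist of $j$ edges, $2\le j\le2\ell$. There are $O(1)$ ways to assign positions and directions to them in the walk. If $j=2\ell$, then $\Pb(\sigma\subset\mathbf C)\lesssim q^j/w^\ell\le q^j/(Lf)$ by (I). If $j<2\ell$, then the rest of the walk consists of one or more segments with prescribed ends and total length $2\ell-j\le2\ell-2$. By \eqref{entries}, the weight of the walks through $\sigma$ is $\lesssim q^j(p/a)w^{\ell-1}$. Dividing by $w^\ell$ and using \eqref{slack}, we get the required bound.

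\medskip
\emph{Case} (II). For distinct $y,y'\in Y$, let $Q(y,y')=\sum_{x\in X}P(x,y)P(x,y')$. By convexity, the sum of $Q$ over ordered pairs is at least $f^2/(4|X|)-qf\ge fa/8$. Keep only the pairs with
$$Q(y,y')\ge Q_0:=\frac{fa}{16|Y|^2}=\frac{w^2}{16fa}.$$
The sum of $Q$ over the kept pairs is at least $fa/16$.

Choose a kept pair $(y,y')$ with probability proportional to $Q$. Then choose two common neighbors $x,x'$ of $y$ and $y'$ in $W$, independently and uniformly. Each common neighbor is chosen with probability $q^2/Q(y,y')$. By (II),
$$\Pb(x=x')\le\frac{q^2}{Q_0}=O\left(\frac{p^2fa}{w^2}\right)=O(1/L).$$
Condition on $x\ne x'$, and let $\mathbf C$ be the cycle $yxy'x'$. A given value of $(y,x,y')$, or of $(y,x',y')$, has probability $O(q^2/(fa))$. A given value of $(y,x,y',x')$ has probability $O(q^4/(faQ_0))=O(q^4/w^2)$.

There are three kinds of sets $\sigma$ to consider.
\begin{itemize}
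\item If $\sigma$ is a path of length $2$ with its center in $X$, then $\Pb(\sigma\subset\mathbf C)\lesssim q^2/(fa)$.
\item If $\sigma$ is a path of length $2$ with its center in $Y$, then the fourth vertex has $\lesssim a/q$ possible values. So $\Pb(\sigma\subset\mathbf C)\lesssim q^2\cdot pa/w^2$.
\item Otherwise $\sigma$ determines all four vertices, and $\Pb(\sigma\subset\mathbf C)\lesssim q^4/w^2\lesssim q^{|\sigma|}/w^2$.
\end{itemize}
By $a\ge L$ and (II), each of these bounds is $\lesssim q^{|\sigma|}/(Lf)$.\done

\end{document}
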